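# A short proof of the Arras–Houdré stability theorem for self-decomposable laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arras and Houdré proved that a random vector which nearly satisfies the sharp non-local Poincaré inequality of a self-decomposable law, and has nearly the same second moment, is close to that law. We give a one-page proof from the definitions, using one quadratic inequality and one logarithmic derivative. It needs no Stein kernel, Hilbert space, semigroup theory or ergodic estimate. It also removes the auxiliary hypotheses and gives the optimal constant in the stronger Zolotarev metric.

## 1. The theorem

Let $X$ be a centered, square-integrable, self-decomposable random vector in $\mathbb R^d$ without Gaussian component. This means two things (see [10]). First, its characteristic function is

$$
\varphi(\xi)=\exp\int\big(e^{i\xi\cdot u}-1-i\xi\cdot u\big)\,\nu(du),
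\qquad m:=\int|u|^2\,\nu(du)=\mathbb E|X|^2<\infty. \tag{1}
$$

Second, for each $t\in[0,1]$, the ratio $\varphi(\xi)/\varphi(t\xi)$ is the characteristic function of a random vector $X_t$. In particular, $X_0$ has the law of $X$, and $X_1=0$.

Let $Y$ be a centered random vector with $s:=\mathbb E|Y|^2<\infty$. Write $\delta_ug(y)=g(y+u)-g(y)$. The Poincaré inequality with constant $U>0$ is

$$
\mathbb E|g(Y)-\mathbb Eg(Y)|^2\le U\,\mathcal E(g),
\qquad \mathcal E(g):=\mathbb E\int|\delta_ug(Y)|^2\,\nu(du). \tag{P}
$$

For $h\in C^2(\mathbb R^d)$, put $M(h)=\sup_x\|\nabla^2h(x)\|_{\rm op}$. The Zolotarev distance is

$$
\zeta_2(X,Y)=\sup_{M(h)\le1}|\mathbb Eh(Y)-\mathbb Eh(X)|.
$$

The smooth Wasserstein distance $d_{W_2}$ of [1] is the same supremum under the further constraints $|h|\le1$ and $|\nabla h|\le1$. Hence $d_{W_2}\le\zeta_2$.

**Theorem.** *Suppose that (P) holds for all Lipschitz maps $g:\mathbb R^d\to\mathbb R^d$. Then $\Delta:=Us+m-2s$ is nonnegative, and*

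$$
d_{W_2}(X,Y)\le\zeta_2(X,Y)\le\tfrac12\sqrt{m\Delta}. \tag{2}
$$

*In particular, if $s=m$, both distances are at most $\frac m2\sqrt{U-1}$.*

### Previous results

Chen [6] proved (P) with $U=1$ when $Y$ is infinitely divisible with Lévy measure $\nu$ and no Gaussian component. Chen and Lou [7] proved the corresponding characterization of these laws. For Gaussian targets, stability estimates are due to Utev [12] and to Courtade, Fathi and Pananjady [9].

For self-decomposable targets, Arras and Houdré [1, Theorem 4.3] proved

$$
d_{W_2}(X,Y)\le\tfrac d2\sqrt{m\Delta}.
$$

We follow the statements and numbering of the September 2018 arXiv version; in the journal this is Theorem 4.5. They assume (P) for every $g$ with $\mathbb E|g(Y)|^2+\mathcal E(g)<\infty$, a class containing all Lipschitz maps. They also assume that:

- $X$ and $Y$ are non-degenerate;
- $\nu*\mu_Y\ll\mu_Y$, where $\mu_Y$ is the law of $Y$;
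- the radial densities of $\nu$ are locally bounded, uniformly in the direction.

So the theorem above contains theirs.

The sequel [2] treats stable targets using Dirichlet forms. Arras [3, Theorem 1.1] gives a weighted variant with dimension-free prefactor $\frac12$, so I claim no priority for removing the factor $d$. These works keep the Stein kernel approach and build on the semigroup solution of the Stein equation.

### What is new

The main contribution is the proof. The argument of [1] has two halves, and each is replaced by a few lines.

1. **The Poincaré half.** In [1], one builds a non-local Sobolev space, proves completeness and coercivity, obtains a Stein kernel from the Lax–Milgram theorem, and estimates its discrepancy (Lemma 4.1, Theorems 4.1–4.3). Step 1 below instead applies (P) to $y+\lambda f(y)$ and takes a discriminant.

2. **The comparison half.** In [1], one constructs a $C_0$-semigroup and its generator, and proves an exponential rate of convergence by polar decomposition and iterated smoothing. One then constructs the Stein solution and proves its regularity (Lemmas 3.1, A.1, A.3, Theorem A.1, Propositions 3.1, 3.3, 3.4). Step 2 below instead integrates one derivative over $[0,1]$.

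Both steps have antecedents. Perturbing an extremal function is the classical idea behind the characterizations in [5, 7]. Quantitative versions for local energies appear in Courtade–Fathi [8, §3] and Serres [11, §3]. The path $ty+X_t$ is a time change of the semigroup that [1] uses, following Barbour [4], and the derivative in Step 2 occurs inside the proof of [1, Proposition 3.3]. The point here is that these two computations suffice.

To my knowledge, the sharp Zolotarev bound in this generality and the counterexample of Section 4 are also new.

## 2. Proof

For a Lipschitz vector field $f$, put

$$
Tf(y)=y\cdot f(y)-\int u\cdot\delta_uf(y)\,\nu(du).
$$

We extend $T$ linearly to complex vector fields.

### Step 1. The Poincaré inequality makes $\mathbb E\,Tf(Y)$ small

Let $g$ be Lipschitz. Since $\mathbb EY=0$, the inequality $2a\cdot b\le U|a|^2+|b|^2/U$ and (P) give

$$
2\,\mathbb E[Y\cdot g(Y)]=2\,\mathbb E\big[Y\cdot(g(Y)-\mathbb Eg(Y))\big]\le Us+\mathcal E(g).
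$$

Take $g(y)=y+\lambda f(y)$, with $f:\mathbb R^d\to\mathbb R^d$ Lipschitz and $\lambda\in\mathbb R$. Then $\delta_ug=u+\lambda\,\delta_uf$, so

$$
2s+2\lambda\,\mathbb E[Y\cdot f(Y)]
\le Us+m+2\lambda\,\mathbb E\!\int u\cdot\delta_uf(Y)\,\nu(du)+\lambda^2\mathcal E(f).
$$

In other words, $\Delta-2\lambda\,\mathbb E\,Tf(Y)+\lambda^2\mathcal E(f)\ge0$ for every $\lambda$. Hence $\Delta\ge0$, and the discriminant gives

$$
|\mathbb E\,Tf(Y)|\le\sqrt{\Delta\,\mathcal E(f)}\le\sqrt{m\Delta}\;\operatorname{Lip}(f). \tag{3}
$$

### Step 2. Interpolation from $X$ to $Y$

Let $h\in C_c^\infty(\mathbb R^d)$ and put $f_t(y)=\mathbb E\,\nabla h(ty+X_t)$. Clearly $|f_t|\le\sup|\nabla h|$ and $\operatorname{Lip}(f_t)\le tM(h)$. We claim that

$$
\frac{d}{dt}\,\mathbb Eh(ty+X_t)=Tf_t(y),\qquad 0\le t\le1. \tag{4}
$$

Consider first an exponential, and set

$$
a_{t,\xi}(y)=\mathbb E\,e^{i\xi\cdot(ty+X_t)}=e^{it\xi\cdot y}\,\frac{\varphi(\xi)}{\varphi(t\xi)}.
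$$

Take the logarithmic derivative in $t$, using (1). Since $\delta_ua_{t,\xi}=(e^{it\xi\cdot u}-1)\,a_{t,\xi}$, we get

$$
\partial_ta_{t,\xi}(y)
=\Big(i\xi\cdot y-\int i\xi\cdot u\,\big(e^{it\xi\cdot u}-1\big)\,\nu(du)\Big)a_{t,\xi}(y)
=T(i\xi\,a_{t,\xi})(y). \tag{5}
$$

By Fourier inversion, $h(x)=\int c(\xi)e^{i\xi\cdot x}\,d\xi$ with $c$ rapidly decreasing. Therefore

$$
\mathbb Eh(ty+X_t)=\int c(\xi)\,a_{t,\xi}(y)\,d\xi,
\qquad f_t(y)=\int c(\xi)\,i\xi\,a_{t,\xi}(y)\,d\xi.
$$

Integrating (5) against $c(\xi)\,d\xi$ proves (4). Differentiation under the integral and Fubini's theorem are justified because $|a_{t,\xi}|\le1$ and the $\nu$-integrand in (5) has modulus at most $|\xi|^2|u|^2$. The same bounds show that $Tf_t(y)$ is continuous in $(t,y)$ and is $O(1+|y|)$ uniformly in $t$.

Now integrate (4) over $[0,1]$. The left side gives $h(y)-\mathbb Eh(X)$. Put $y=Y$, take expectations and apply (3):

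$$
|\mathbb Eh(Y)-\mathbb Eh(X)|
=\Big|\int_0^1\mathbb E\,Tf_t(Y)\,dt\Big|
\le\sqrt{m\Delta}\int_0^1tM(h)\,dt
=\tfrac12\sqrt{m\Delta}\,M(h). \tag{6}
$$

### Step 3. General test functions

Let $h\in C^2$ with $M(h)\le1$. Convolution with a smooth even probability density supported in $\{|x|\le\varepsilon\}$ preserves this bound and changes $h$ by at most $\varepsilon^2/2$. So we may assume that $h$ is smooth.

Put $r(x)=\sqrt{1+|x|^2}$. Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi(0)=1$, and let $\chi_n=\chi(n^{-1}\log r)$. With $C$ independent of $n\ge1$,

$$
|h|\le Cr^2,\qquad|\nabla h|\le Cr,\qquad
|\nabla\chi_n|\le\frac C{nr},\qquad\|\nabla^2\chi_n\|_{\rm op}\le\frac C{nr^2}.
$$

The product rule gives $M(\chi_nh)\le1+3C^2/n$. Apply (6) to $\chi_nh\in C_c^\infty$ and let $n\to\infty$. Since $X$ and $Y$ are square-integrable, dominated convergence gives (2). ∎

This completes the proof. The remaining sections are complements.

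## 3. Related results from the same computation

**The Stein equation under a first moment** ([1, Propositions 3.3 and 3.4]). Assume only $\mathbb E|X|<\infty$, and translate so that $\mathbb EX=0$. The formula for $\varphi$ in (1) still holds, now with $\int\min(|u|^2,|u|)\,\nu(du)<\infty$. Identity (4) also still holds, because the $\nu$-integrand in (5) has modulus at most $(1+|\xi|^2)\min(|u|^2,|u|)$.

For $h\in C_c^\infty$, define

$$
F(y)=-\int_0^1\frac{\mathbb Eh(ty+X_t)-\mathbb Eh(X)}{t}\,dt.
$$

If $X_t$ is taken independent of $X$, then $tX+X_t$ has the law of $X$. So the integrand is bounded by $\sup|\nabla h|\cdot\mathbb E|y-X|$. Differentiating under the integral gives $\nabla F=-\int_0^1f_t\,dt$ and $F\in C^2$, with

$$
|\nabla F|\le\sup|\nabla h|,\qquad M(F)\le\tfrac12M(h).
$$

Since $|\delta_uf_t|\le C\min(|u|,1)$ uniformly in $t$, we may integrate (4) and use Fubini's theorem. This gives the Stein equation

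$$
-y\cdot\nabla F(y)+\int u\cdot\delta_u\nabla F(y)\,\nu(du)=h(y)-\mathbb Eh(X).
$$

**The Stein discrepancy bound** ([1, Theorem 4.1]). Return to finite second moments. Steps 2 and 3 show that

$$
\zeta_2(X,Y)\le\tfrac12\sup_{\operatorname{Lip}(f)\le1}|\mathbb E\,Tf(Y)|, \tag{7}
$$

whether or not (P) holds. Let $\tau$ be a Stein kernel of finite energy, so that $\mathbb E[Y\cdot f(Y)]=\mathbb E\int\delta_uf(Y)\cdot\delta_u\tau(Y)\,\nu(du)$ for Lipschitz $f$. Then (7) and Cauchy–Schwarz give

$$
\zeta_2(X,Y)\le\frac{\sqrt m}2\Big(\mathbb E\int|\delta_u\tau(Y)-u|^2\,\nu(du)\Big)^{1/2}.
$$

**The weighted variant** ([3, Theorem 1.1]). Let $\omega\ge0$ satisfy $\tilde m:=\int|u|^2\omega\,d\nu<\infty$. Suppose (P) holds with $U=1$ and with $\omega\nu$ in place of $\nu$. It suffices to assume this for $C_b^1$ maps, as in [3], since every Lipschitz map is a pointwise limit of uniformly Lipschitz $C_b^1$ maps.

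Step 1 does not use self-decomposability, so it applies to $\omega\nu$. Replacing $\omega\nu$ by $\nu$ changes $Tf$ by at most $\operatorname{Lip}(f)\int|u|^2|\omega-1|\,d\nu$. Thus (7) gives

$$
\zeta_2(X,Y)\le\tfrac12\sqrt{\tilde m(\tilde m-s)}+\tfrac12\int|u|^2|\omega-1|\,d\nu.
$$

## 4. Sharpness

**Proposition 1.** *For every $X$ as in Section 1 and every $U>1$, some $Y$ satisfying (P) has $\zeta_2(X,Y)=\frac12\sqrt{m\Delta}$. The constant $\frac12$ is also optimal for $d_{W_2}$, in every dimension.*

*Proof.* Let $Y$ have characteristic function $\varphi^U$, and hence Lévy measure $U\nu$. Chen's inequality [6, Theorem 4.1], recalled in Section 1, gives (P) with constant $U$. Here $s=Um$ and $\Delta=(U-1)^2m$, so the right side of (2) is $(U-1)m/2$. The function $h(x)=|x|^2/2$ attains this value.

Now take $m>0$ and replace $(X,Y)$ by $(\varepsilon X,\varepsilon Y)$. This preserves $U$ and multiplies the right side of (2) by $\varepsilon^2$. The function $h(x)=1-e^{-|x|^2/2}$ is admissible for $d_{W_2}$. As $\varepsilon\to0$, dominated convergence gives

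$$
\varepsilon^{-2}\big(\mathbb Eh(\varepsilon Y)-\mathbb Eh(\varepsilon X)\big)\to(U-1)m/2.\qquad∎
$$

The Chen–Lou characterization does not require self-decomposability, so one may ask whether (2) does.

**Proposition 2.** *There is no constant $C$ such that (P) implies $d_{W_2}(X,Y)\le C\sqrt{m\Delta}$ for all infinitely divisible $X$ of the form (1), even when $d=1$.*

*Proof.* Let $n\ge1$ be an integer and let $X+n$ be Poisson with mean $n$. Then $\nu$ is a mass $n$ at the point $1$, and $m=n$.

Let $V$ take values $v\in\{\frac12,\frac32,\dots\}$ with probabilities $p(v)\propto n^v/\Gamma(v+1)$. Put $Y=V-\mathbb EV$ and $b=p(\frac12)/2$. The relation $vp(v)=np(v-1)$ for $v\ge\frac32$ gives

$$
\mathbb EV=n+b,\qquad s=n-b\big(n+b-\tfrac12\big).
$$

For each $v$ in the support, it also gives

$$
\sum_{x\le v<w}(w-x)p(x)p(w)=\sum_{w>v}(w-\mathbb EV)p(w)=np(v)-b\,\mathbb P(V>v)\le np(v).
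$$

By Cauchy–Schwarz, $|g(w)-g(x)|^2\le(w-x)\sum_{x\le v<w}|\delta_1g(v)|^2$. Consequently,

$$
\operatorname{Var}g(V)=\sum_{x<w}p(x)p(w)|g(w)-g(x)|^2\le n\,\mathbb E|\delta_1g(V)|^2.
$$

So $Y$ satisfies (P) with $U=1$, and $\Delta=m-s\le bn$. Since $b\le p(\frac12)/p(\frac72)=O(n^{-3})$, we have $m\Delta\to0$ as $n\to\infty$.

On the other hand, $X\in\mathbb Z$ while $Y\in\mathbb Z+\frac12-b$. The test function $\cos(2\pi x)/(4\pi^2)$ gives

$$
d_{W_2}(X,Y)\ge\frac{1+\cos(2\pi b)}{4\pi^2}\longrightarrow\frac1{2\pi^2}.\qquad∎
$$

## References

1. B. Arras and C. Houdré, *On Stein's method for multivariate self-decomposable laws with finite first moment*, Electron. J. Probab. 24 (2019), no. 29; arXiv:1809.02050.
2. B. Arras and C. Houdré, *On Stein's method for multivariate self-decomposable laws*, Electron. J. Probab. 24 (2019), no. 128; arXiv:1907.10050.
3. B. Arras, *Some notes on quantitative generalized CLTs with self-decomposable limiting laws by spectral methods*, arXiv:2305.14995.
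4. A. D. Barbour, *Stein's method for diffusion approximations*, Probab. Theory Related Fields 84 (1990).
5. A. A. Borovkov and S. A. Utev, *On an inequality and a related characterization of the normal distribution*, Theory Probab. Appl. 28 (1984).
6. L. H. Y. Chen, *Poincaré-type inequalities via stochastic integrals*, Z. Wahrsch. Verw. Gebiete 69 (1985).
7. L. H. Y. Chen and J. H. Lou, *Characterization of probability distributions by Poincaré-type inequalities*, Ann. Inst. H. Poincaré Probab. Statist. 23 (1987).
8. T. A. Courtade and M. Fathi, *Stability of the Bakry–Émery theorem on $\mathbb R^n$*, arXiv:1807.09845.
9. T. A. Courtade, M. Fathi and A. Pananjady, *Existence of Stein kernels under a spectral gap, and discrepancy bounds*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019).
10. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
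11. J. Serres, *Stability of Poincaré constant*, arXiv:2105.12607.
12. S. A. Utev, *Probability problems connected with a certain integrodifferential inequality*, Siberian Math. J. 30 (1989).
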